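\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\Aut{{\rm Aut}}
\def\Disc{{\rm Disc}}
\def\Vol{{\rm Vol}}
\def\covol{{\rm covol}}
\def\ind{{\rm ind}}
\def\GL{{\rm GL}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{Short proofs of asymptotics for the number of $S_d$-number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shankar and Tsimerman deduced Bhargava's conjecture on the number of
$S_d$-number fields from a hypothesis on the indices of monic polynomials.
In degree $3$ they obtained the Davenport--Heilbronn theorem
unconditionally. We give short, self-contained proofs of both results. The
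first comes from dominated convergence and one inequality valid for all
lattices. The second comes from counting integer points in a box and taking
a Riemann sum.
\end{abstract}

\section{Introduction}

How many number fields of degree $d$, with Galois closure of group $S_d$,
have absolute discriminant less than $X$? Guided by Serre's mass formula
\cite{Serre}, Bhargava \cite{Bmass} conjectured that the answer is
asymptotic to $c_dX$, where $c_d$ is an explicit product of local masses.
This is classical for $d=2$. It was proved by Davenport and Heilbronn
\cite{DH} for $d=3$, and by Bhargava \cite{B4,B5} for $d=4,5$. Shankar and
Tsimerman \cite{ST} showed that for every $d$ the conjecture follows if
monic integer polynomials of large index occur with their expected
frequency. They also verified enough of this hypothesis in degree $3$ to
reprove the Davenport--Heilbronn theorem. We simplify the proofs of both
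results.

The conditional argument of \cite{ST} evaluates the expected number of
polynomials by Mellin inversion and the analytic continuation of a Dirichlet
series. It then sorts fields by their Minkowski bases and treats the skew
ones separately. We keep its passage from fields to polynomials and its
change of variables from roots to coefficients. We replace the complex
analysis by dominated convergence, and we treat all fields together with a
covering inequality (Lemma~\ref{lattice}). The hypothesis is then needed only
for heights that are constant multiples of $X^{1/(2d-2)}$, and for
discriminants in ranges $(X,\delta X)$ with a single $\delta$.

The Davenport--Heilbronn theorem has several proofs. The original one rests
on Davenport's count of binary cubic forms \cite{Dav}, and that of Datskovsky
and Wright \cite{DW} on Shintani's zeta functions. The simplest we know is
due to Bhargava, Shankar, and Tsimerman \cite[\S\S2--5, 8]{BST}. We retain
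its algebra, which we prove again: the parametrization of cubic rings
\cite{DF,GGS}, the criterion for maximality, and the use of overrings in the
sieve. We dispense with its analytic core. There is no averaging over
fundamental domains, no Haar measure or Iwasawa decomposition on $\GL_2(\R)$,
and no use of Davenport's lemma on semialgebraic sets. Reducible forms have
to be removed only from dilates of a compact set, and cyclic fields need no
separate estimate.

What allows this is a direct proof that only $O(Y^2X^{1/2})$ cubic orders $R$
of absolute discriminant at most $X$ have a nonzero vector of length at most
$Y$ in $R/\Z$. This one bound disposes of both the cusp and the tail of the
sieve. Its method, counting forms in a box and dividing by the number of
short bases, appears in Vemulapalli's work \cite{Vem} on successive minima,
which extends results of Chiche-lapierre. The remaining orders are counted by
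a Riemann sum. Bhargava and Harron \cite{BH} use such sums, and discard
reducible forms as we do, but they take Davenport's asymptotic as an input.

We prove the conditional theorem in \S2 and the Davenport--Heilbronn theorem
in \S3. The two proofs are independent of each other, and neither uses a
result of \cite{ST} or \cite{BST}.

\section{The heuristic in degree $d$}

Fix $d\geq2$ and put $m=d-1$. Let $\FF_d$ be the set of isomorphism classes
of degree-$d$ $S_d$-number fields. With the sums running over \'etale
algebras of degree $d$, define
\[
\mu_\infty=\sum_{A/\R}\frac1{\#\Aut(A)},\qquad
\mu_p=\sum_{K/\Q_p}\frac{|\Disc(K)|_p}{\#\Aut(K)},\qquad
C=\prod_p\Bigl(1-\frac1p\Bigr)\mu_p .
\]

\begin{theorem}[{\cite[Theorem 2.1]{ST}}]\label{main}
Under Hypothesis \eqref{H} below,
\[
\sum_{\substack{K\in\FF_d\\|\Delta(K)|<X}}\frac1{\#\Aut(K)}
\sim\frac12\,\mu_\infty\, C X.
\]
\end{theorem}

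For $d\geq3$ the groups $\Aut(K)$ are trivial, so the left side is the number
of fields. For $d=2$ the weight $1/2$, which is omitted in \cite{ST}, is
necessary.

We state the hypothesis in \S2.1 and evaluate its right side in \S2.2. The
inequality for lattices is proved in \S2.3 and applied in \S2.4.

\subsection{Setup and the heuristic assumption}

Let $A$ be an \'etale $\R$-algebra of degree $d$, with homomorphisms
$\tau_1,\dots,\tau_d$ to $\C$. Give $A$ the measure
$|d\tau_1\wedge\dots\wedge d\tau_d|$. Identify its trace-zero subspace $A_0$
with $A/\R$, and give $A_0$ the quotient measure. If $K\otimes\R\cong A$,
then $\cO_K/\Z$ is a lattice in $A_0$ of covolume $|\Delta(K)|^{1/2}$.

A \emph{height} consists of a continuous $\Aut(A)$-invariant function $h$ on
each $A$, positive away from $0$, with $h(\lambda\alpha)=\lambda h(\alpha)$
for $\lambda>0$. The set $B_A=\{\alpha\in A_0:h(\alpha)<1\}$ is a bounded
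neighbourhood of $0$ whose boundary has measure zero. As in \cite{ST}, the
height is ours to choose. We scale it on each $A$ so that $\Vol(B_A)=1$.

Let $V$ be the space of monic polynomials of degree $d$, and $V_d$ the subset
with trace in $\{0,\dots,d-1\}$. We measure $V_d(\R)$ by Lebesgue measure in
the other $d-1$ coefficients. When $\Delta(f)\neq0$, let $h(f)$ be the height
of $x$ in $\R[x]/f$. Let $\ind(f)$ be the index of $\Z[x]/f$ in its maximal
order, and similarly over $\Z_p$. Let $\sigma(n)$ be the density of
polynomials of index $n$ in $V(\widehat\Z)$. Translating $x$ shows that this
is also their density in $V_d(\widehat\Z)$. Call $f\in V(\Z)$ \emph{generic}
if $\Q[x]/f\in\FF_d$.

Fix $\delta>1$ and set
\begin{align*}
D_n&=\{f\in V_d(\R): h(f)<Y,\ n^2X<|\Delta(f)|<\delta n^2X\},\\
N(X,Y)&=\sum_{n\geq1}\#\{f\in D_n\cap V(\Z): f\text{ generic},\ \ind(f)=n\},\\
P(X,Y)&=\sum_{n\geq1}\sigma(n)\Vol(D_n).
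\end{align*}
Throughout this section $X,T\geq1$ and $Y=TX^{1/(2m)}$.

\medskip
\noindent\textbf{Hypothesis.} For every sufficiently large fixed $T$,
\begin{equation}\label{H}\tag{H}
N(X,Y)\sim P(X,Y)\qquad\text{as }X\to\infty.
\end{equation}
This is a special case of the Main Heuristic Assumption of \cite{ST}, whose
average over $n$ gives $N\sim P$ for all $Y=X^{1/(2m)+o(1)}$.

Let $\FF(X)=\{K\in\FF_d:X<|\Delta(K)|<\delta X\}$. Let $S_K(Y)$ be the set of
$\alpha\in\cO_K\setminus\Z$ with trace in $\{0,\dots,d-1\}$ and
$h(\alpha)<Y$. An $S_d$-field has no intermediate subfields, so each such
$\alpha$ generates $K$. Taking minimal polynomials and using
$\Delta(f)=\ind(f)^2\Delta(K)$, we get
\begin{equation}\label{bij}
N(X,Y)=\sum_{K\in\FF(X)}\frac{\#S_K(Y)}{\#\Aut(K)}.
\end{equation}

\subsection{Computing the expected count}

\begin{lemma}\label{index}
The function $G(x)=x\sum_{x/\sqrt\delta<n<x}\sigma(n)$ is bounded on
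$(0,\infty)$ and tends to $(\sqrt\delta-1)C$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $u_p(k)$ be $p^k$ times the density of polynomials of index $p^k$ in
$V(\Z_p)$, so that $n\sigma(n)=\prod_pu_p(v_p(n))$.

Let $K/\Q_p$ be \'etale of degree $d$. Away from discriminant zero, the
characteristic polynomial maps $\cO_K$ onto
$\{f\in V(\Z_p):\Q_p[x]/f\cong K\}$, with fibres of size $\#\Aut(K)$. It is
the composite of a linear map of determinant $\Disc(K)^{1/2}$, sending
$\alpha$ to its conjugates, and the map from roots to coefficients, whose
Jacobian is the Vandermonde determinant $\Delta(f)^{1/2}$. So its Jacobian
has $p$-adic absolute value $|\Disc(K)|_p/\ind(f)$, and
\begin{equation}\label{mass}
\sum_{k\geq0}u_p(k)=\int_{V(\Z_p)}\ind(f)\,df=\mu_p .
\end{equation}
This is finite, since there are finitely many $K$.

Suppose $p>d$. Then there are $O(1)$ algebras $K$, all tamely ramified. The
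unramified algebras of any given degree correspond to cycle types, with the
centralizers as automorphism groups, so they have total mass $1$. An algebra
with $|\Disc(K)|_p=1/p$ is an unramified algebra times one of the two
ramified quadratic fields. Hence $\mu_p=1+1/p+O(p^{-2})$.

Modulo $p$, a proportion $1-1/p$ of monic polynomials are squarefree, and
their lifts have index $1$. A proportion $1/p+O(p^{-2})$ have one double root
and all other roots simple. By Hensel's lemma, a random lift of such a
polynomial has a factor $(x-r)^2-t$ with $t$ uniformly distributed in
$p\Z_p$, and its index is $p^{\lfloor v_p(t)/2\rfloor}$. Thus
$u_p(0)\geq1-O(p^{-2})$ and $u_p(1)\geq1/p-O(p^{-2})$. Comparison with
\eqref{mass} gives
\[
u_p(0)=1+O(p^{-2}),\qquad u_p(1)=\frac1p+O(p^{-2}),\qquad
\sum_{k\geq2}u_p(k)=O(p^{-2}).
\]

We finish as in Wintner's mean value theorem. For every $p$, put
$g_p(k)=u_p(k)-u_p(k-1)/p$, where $u_p(-1)=0$, and let
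$g(e)=\prod_pg_p(v_p(e))$. We have $\sum_k|g_p(k)|=1+O(p^{-2})$ and
$\sum_kg_p(k)=(1-1/p)\mu_p$. So $\sum_eg(e)$ converges absolutely to $C$.
Telescoping at each prime gives $n^2\sigma(n)=\sum_{e\mid n}eg(e)$, and
therefore
\[
G(x)=\sum_{e\geq1}g(e)\,G_0(x/e),\qquad\text{where}\quad
G_0(y)=y\sum_{y/\sqrt\delta<j<y}j^{-2}.
\]
Since $0\leq G_0\leq\delta$ and $G_0(y)\to\sqrt\delta-1$, dominated
convergence proves the lemma.
\end{proof}

\begin{proposition}\label{expected}
As $T\to\infty$, uniformly in $X$,
\[
P(X,Y)\sim(\sqrt\delta-1)\,\mu_\infty C\,T^mX.
\]
\end{proposition}

\begin{proof}
Summing over $n$ under the integral sign gives
\[
P(X,Y)=X^{1/2}\int_{\substack{f\in V_d(\R)\\h(f)<Y}}
G\Bigl(\sqrt{|\Delta(f)|/X}\Bigr)\frac{df}{|\Delta(f)|^{1/2}}.
\]
As above, the characteristic polynomial map on $A$ is $\#\Aut(A)$-to-one,
and its Jacobian has absolute value $|\Delta|^{1/2}$. The trace of
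$\alpha_0+t$, for $\alpha_0\in A_0$ and $t\in\R$, is $d$ times $t$. So on a
hyperplane of fixed trace we have $df=\frac1d|\Delta|^{1/2}d\alpha_0$.
Substituting $\alpha_0=Y\gamma$, we obtain
\[
P(X,Y)=T^mX\sum_A\frac1{\#\Aut(A)}\cdot\frac1d\sum_{k=0}^{d-1}
\int_{\substack{\gamma\in A_0\\h(\gamma+k/(dY))<1}}
G\bigl(Z|\Delta(\gamma)|^{1/2}\bigr)\,d\gamma,
\]
where $Z=Y^{dm/2}X^{-1/2}$. Both $Y$ and $Z$ are at least $T$. By
Lemma~\ref{index} and dominated convergence, each integral tends to
$(\sqrt\delta-1)C\,\Vol(B_A)=(\sqrt\delta-1)C$.
\end{proof}

\subsection{Counting points in an arbitrary lattice}

For a lattice $L\subset\R^m$, let $n_L(r)$ be the number of its vectors of
length at most $r$, including $0$. The next lemma takes the place of the cusp
estimates in \cite[\S2.5]{ST}.

\begin{lemma}\label{lattice}
Let $B\subset\R^m$ be bounded, with boundary of measure zero. There is a
function $\epsilon(T)$, tending to $0$ as $T\to\infty$, such that every
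lattice $L$ satisfies
\[
\Bigl|\#(L\cap TB)-\frac{\Vol(TB)}{\covol(L)}\Bigr|
\leq\epsilon(T)\,T^m\,n_L(1).
\]
\end{lemma}

\begin{proof}
A set of diameter at most $r$ contains at most $n_L(r)$ points of $L$. If a
measurable set $S$ is covered by $k$ such sets, so is each of its translates.
Averaging over the translates, we see that
\begin{equation}\label{cover}
\#(L\cap S)\leq k\,n_L(r)\qquad\text{and}\qquad
\Vol(S)/\covol(L)\leq k\,n_L(r).
\end{equation}
In particular $1/\covol(L)\ll n_L(1)$. Now take $r=T^{1/2}$.

Suppose the vectors of $L$ of length at most $r$ lie in a hyperplane. They
are then covered by $O(r^{m-1})$ sets of diameter $1$, so
$n_L(r)\ll r^{m-1}n_L(1)$. The set $TB$ is covered by $O((T/r)^m)$ sets of
diameter $r$. By \eqref{cover}, both terms on the left of the lemma are
$O(T^mn_L(1)/r)$.

Otherwise these vectors span $\R^m$, and $L$ has a fundamental domain lying
within distance $mr$ of $0$. Place a copy of it at each point of $L\cap TB$.
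The union differs from $TB$ only within distance $mr$ of the boundary of
$TB$, a region of volume $o(T^m)$. Dividing by $\covol(L)$ completes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a Euclidean norm on each $A_0$. For $K\in\FF(X)$ with
$K\otimes\R\cong A$, the lattice $L_K=X^{-1/(2m)}(\cO_K/\Z)$ has covolume
$(|\Delta(K)|/X)^{1/2}$, which lies between $1$ and $\sqrt\delta$. Each class
$\alpha_0\in\cO_K/\Z$ has exactly one representative $\alpha_0+k/d\in\cO_K$
with $k\in\{0,\dots,d-1\}$. Since $h$ is continuous and homogeneous,
\begin{equation}\label{sandwich}
\#\bigl(L_K\cap(1-\eta)TB_A\bigr)\leq\#S_K(Y)+1\leq
\#\bigl(L_K\cap(1+\eta)TB_A\bigr),
\end{equation}
where $\eta=\eta(T)\to0$ as $T\to\infty$. Lemma~\ref{lattice} and \eqref{bij}
now give, as $T\to\infty$ and uniformly in $X$,
\begin{equation}\label{compare}
\frac{N(X,Y)}{T^m}=\sum_{K\in\FF(X)}\frac{(X/|\Delta(K)|)^{1/2}}{\#\Aut(K)}
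+o\Bigl(\sum_{K\in\FF(X)}n_{L_K}(1)\Bigr).
\end{equation}

To bound the last sum, fix one large $T$. Then $(1-\eta)TB_A$ contains the
unit ball, and by Minkowski's theorem it contains a nonzero point of $L_K$.
So \eqref{sandwich} gives $n_{L_K}(1)\leq2\#S_K(Y)$. By \eqref{bij},
\eqref{H}, and Proposition~\ref{expected}, the sum is $O(X)$ for large $X$.

Divide \eqref{compare} by $X$. Let $X\to\infty$, using \eqref{H}, and then
let $T\to\infty$, using Proposition~\ref{expected}. The result is
\[
\sum_{K\in\FF(X)}\frac{|\Delta(K)|^{-1/2}}{\#\Aut(K)}
\sim(\sqrt\delta-1)\,\mu_\infty C\,X^{1/2}.
\]
Adding this at $X/\delta,X/\delta^2,\dots$ shows that the same sum over all
$K\in\FF_d$ with $|\Delta(K)|<X$ is asymptotic to $\mu_\infty CX^{1/2}$.
(By monotonicity it is enough to treat those $X$ for which no $X/\delta^j$ is
an integer.) Partial summation gives the theorem. \qed

\medskip
If \eqref{H} is assumed for the polynomials of a single signature $A$, the
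same proof counts the fields of that signature, with $1/\#\Aut(A)$ in place
of $\mu_\infty$. In that case any height will do, since rescaling $h$ only
rescales $T$.

\section{Counting cubic fields of bounded discriminant}

The notation of this section is independent of \S2. Fields and rings are
counted up to isomorphism, and an \emph{order} always means an order in a
cubic field.

\begin{theorem}[\cite{DH}]\label{thDH}
The number $N_3^\pm(X)$ of cubic fields with $0<\pm\Delta(K)<X$ satisfies
\[
N_3^+(X)\sim\frac{X}{12\zeta(3)},\qquad N_3^-(X)\sim\frac{X}{4\zeta(3)}.
\]
\end{theorem}

(The second constant is misprinted in \cite[Theorem 3.3]{ST}.) We set up the
algebra in \S3.1 and prove the basic upper bound in \S3.2. We then count
orders in \S3.3 and pass to maximal orders in \S3.4.

\subsection{Multiplication tables and maximality}

Let $\Lambda$ be $\Z$, $\Q$, or $\R$. Let $R$ be a cubic ring over $\Lambda$,
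that is, a commutative $\Lambda$-algebra which is free of rank $3$. A basis
$(\alpha,\beta)$ of $R/\Lambda$ has a unique lift to $R$ with
$\alpha\beta\in\Lambda$. Associativity amounts to
$\alpha^2\cdot\beta=\alpha\cdot\alpha\beta$ and
$\alpha\cdot\beta^2=\alpha\beta\cdot\beta$. Expanding these, we find that the
possible multiplication tables are exactly
\begin{equation}\label{table}
\alpha\beta=-ad,\qquad\alpha^2=-ac-b\alpha+a\beta,\qquad
\beta^2=-bd-d\alpha+c\beta,
\end{equation}
with $(a,b,c,d)\in\Lambda^4$ arbitrary. So cubic rings with a basis of
$R/\Lambda$ correspond bijectively to forms $f=ax^3+bx^2y+cxy^2+dy^3$. In
$\bigwedge^2(R/\Lambda)$, the table gives
\begin{equation}\label{wedge}
\gamma\wedge\gamma^2=f(x,y)\;\alpha\wedge\beta\qquad
\text{for }\gamma=x\alpha+y\beta.
\end{equation}
Hence a change of basis $g$ replaces $f$ by $f((x,y)g)/\det g$. In
particular,
\begin{equation}\label{scale}
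(\lambda\alpha,\mu\beta)\quad\text{has the form}\quad
(\lambda^2a/\mu,\ \lambda b,\ \mu c,\ \mu^2d/\lambda).
\end{equation}

A cubic ring $R$ over $\Z$ is an order if and only if $f$ is irreducible over
$\Q$. Indeed, in a cubic field $1,\gamma,\gamma^2$ are independent for
$\gamma\notin\Q$, so $f$ has no rational root by \eqref{wedge}. Conversely,
if $f$ is irreducible then $a\neq0$, and \eqref{table} gives
$f(\alpha/a,1)=0$.

The orders of a cubic field $K$ therefore correspond, by $R\mapsto R/\Z$, to
the lattices in $K/\Q$ whose forms are integral. Since $R$ is the preimage of
$R/\Z$ in $\cO_K$, this correspondence preserves inclusions and indices.

Let $W_p$ be the set of integral forms that are either divisible by $p$, or
$\GL_2(\Z)$-equivalent to a form with $p^2\mid a$ and $p\mid b$.

\begin{lemma}\label{maximal}
An order is maximal if and only if its form lies in no $W_p$. The complement
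of $W_p$ is a union of residue classes modulo $p^2$, of density
$(1-p^{-2})(1-p^{-3})$.
\end{lemma}

\begin{proof}
We use \eqref{scale}. If $p\mid f$, then $(\alpha/p,\beta/p)$ gives a larger
order. If $p^2\mid a$ and $p\mid b$, then $(\alpha/p,\beta)$ does. Conversely,
let $R\neq\cO_K$. By elementary divisors, $\cO_K/\Z$ has a basis
$(\alpha,\beta)$ such that $(kn\alpha,k\beta)$ is a basis of $R/\Z$, for
positive integers $k,n$ with $kn>1$. If $(a,b,c,d)$ is the form of $\cO_K$,
then the form of $R$ is $(kn^2a,knb,kc,kd/n)$. It lies in $W_p$ for every
$p\mid n$, and it is divisible by $k$ if $n=1$.

A form not divisible by $p$ has at most one multiple root in $\P^1(\F_p)$. It
lies in $W_p$ exactly when it has such a root and vanishes modulo $p^2$ at a
lift of it. The choice of lift does not matter, because both partial
derivatives vanish there modulo $p$. The group $\GL_2(\Z)$ permutes the $p+1$
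possible roots transitively. For the root $(1:0)$, the conditions are
$p^2\mid a$, $p\mid b$, and $(c,d)\not\equiv(0,0)\pmod p$. So $W_p$ has
density
\[
p^{-4}+(p+1)p^{-3}(1-p^{-2})=1-(1-p^{-2})(1-p^{-3}).\qedhere
\]
\end{proof}

\subsection{An upper bound for orders with a short vector}

Fix the sign of the discriminant. From now on all orders $R$ satisfy
$R\otimes\R\cong A$, where $A=\R^3$ for the positive sign and $A=\R\times\C$
for the negative sign. Put $w=\#\Aut(A)$, which is $6$ or $2$ respectively.

Let $\tau_1,\tau_2,\tau_3$ be the homomorphisms $A\to\C$. The functions
$u=\tau_1-\tau_3$ and $v=\tau_2-\tau_3$ are defined on the plane $E=A/\R$. We
identify $\alpha\wedge\beta$ with $u(\alpha)v(\beta)-v(\alpha)u(\beta)$. Up
to sign this is the determinant of the conjugates of $1,\alpha,\beta$, so
$|\Disc(R)|=|\alpha\wedge\beta|^2$ for any basis of $R/\Z\subset E$. Since
$\gamma\wedge\gamma^2$ is the value of $uv(v-u)$ at $\gamma$, equation
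\eqref{wedge} becomes
\begin{equation}\label{product}
f=\frac{\ell_1\ell_2(\ell_2-\ell_1)}{\alpha\wedge\beta},\qquad
\ell_1=u(\alpha)x+u(\beta)y,\quad\ell_2=v(\alpha)x+v(\beta)y.
\end{equation}

Give $E$ the Euclidean norm proportional to $(|u|^2+|v|^2+|u-v|^2)^{1/2}$ for
which $|\alpha\wedge\beta|$ is the area spanned by $\alpha$ and $\beta$. This
norm is invariant under $\Aut(A)$. A basis is \emph{reduced} if
\[
|\alpha|\leq|\beta|\qquad\text{and}\qquad
|\langle\alpha,\beta\rangle|\leq\tfrac12|\alpha|^2,
\]
and \emph{strictly reduced} if both inequalities are strict. A reduced basis
satisfies $|\alpha\wedge\beta|\asymp|\alpha||\beta|$. We recall the classical
facts of Lagrange and Gauss. Every lattice in $E$ has a reduced basis, and the
first vector of such a basis is a shortest nonzero vector. If
$(\alpha,\beta)$ is strictly reduced, then the reduced bases of its lattice
are the four bases $(\pm\alpha,\pm\beta)$.

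\begin{proposition}\label{upper}
For all $X,Y>0$, there are $O(Y^2X^{1/2})$ orders $R$ with
$|\Disc(R)|\leq X$ such that $R/\Z$ has a nonzero vector of length at most
$Y$.
\end{proposition}

\begin{proof}
Let $s\leq t$ be in $2^\Z$. Consider the orders having a reduced basis with
$s\leq|\alpha|<2s$ and $t\leq|\beta|<2t$. Each of them has the $t/s$ bases
\[
(\alpha,\ \beta+k\alpha),\qquad0\leq k<t/s.
\]
These have lengths $O(s)$ and $O(t)$, and span an area $\asymp st$. By
\eqref{product}, their forms lie in a box
\[
|a|\ll s^2/t,\qquad|b|\ll s,\qquad|c|\ll t,\qquad|d|\ll t^2/s.
\]
The coefficient $a$ is a nonzero integer, by irreducibility. This has two
consequences. First, the $t/s$ forms are distinct, since their second
coefficients are $b+3ka$. Second, if any such order exists, then
$1\ll s^2/t\leq s\leq t\leq t^2/s$, so the box contains $O(s^2t^2)$ integer
points. A form determines its ring, so there are $O(s^3t)$ such orders. Now
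sum the geometric series over $t\ll X^{1/2}/s$, and then over $s\leq Y$.
\end{proof}

\begin{cor}\label{tail}
There are $O(X/p^2)$ orders with $|\Disc(R)|\leq X$ whose forms lie in $W_p$.
The implied constant is absolute.
\end{cor}

\begin{proof}
Let $M(X)$ count all orders with $|\Disc(R)|\leq X$. Their reduced bases have
$|\alpha|\ll X^{1/4}$, so Proposition~\ref{upper} gives $M(X)\ll X$ for all
$X>0$. By \eqref{scale}, those with form divisible by $p$ number $M(X/p^4)$.

Any other order to be counted has index $p$ in an order $R'$, as we saw in
the proof of Lemma~\ref{maximal}. A sublattice of index $p$ in $R'/\Z$ is
spanned by $(\alpha,p\beta)$ for some basis $(\alpha,\beta)$, and is
determined by the point of $\P^1(\F_p)$ defined by $\alpha$. By
\eqref{scale}, it gives an order only if this point is a root of the form
$f'$ of $R'$. There are at most $3$ roots, unless $p\mid f'$, when there are
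$p+1$. The total is therefore at most
\[
M(X/p^4)+3M(X/p^2)+(p+1)M(X/p^6)\ll X/p^2.\qedhere
\]
\end{proof}

\subsection{Counting orders}

For a basis $(\alpha,\beta)$ of $E$, let $\Phi(\alpha,\beta)\in\R^4$ be its
form. The map $\Phi$ is homogeneous of degree $1$.

\begin{lemma}\label{jacobian}
The map $\Phi$ is a local diffeomorphism that preserves volume locally. Its
fibres are the orbits of $\Aut(A)$, each of size $w$.
\end{lemma}

\begin{proof}
Two bases have the same table \eqref{table} exactly when an automorphism of
$A$ carries one to the other. An automorphism fixing a basis fixes its
normalized lift, and so is trivial. This proves the second claim.

For the first, view \eqref{product} as a map from independent pairs
$(\ell_1,\ell_2)$ of complex linear forms to complex cubic forms. Let $J$ be
its Jacobian with respect to the coefficients. Since area on $E$ is
$|du\wedge dv|$, we must show that $|J|=1$. The map commutes with
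$g\in\GL_2(\C)$, which acts on pairs with determinant $(\det g)^2$ and on
cubic forms with determinant $(\det g)^{6-4}$. As $\GL_2(\C)$ is transitive
on independent pairs, $J$ is constant. Moving $(\ell_1,\ell_2)=(x,y)$ by
$(e_1x+e_2y,\ e_3x+e_4y)$ moves $(a,b,c,d)$, to first order, by
\[
(-e_3,\ \ 2e_3-e_1,\ \ e_4-2e_2,\ \ e_2).
\]
Hence $J=\pm1$.
\end{proof}

Let $F\subset E\times E$ be the set of reduced bases with
$|\alpha\wedge\beta|\leq1$. Identify $E$ isometrically with $\C$ and write
$\beta=(x+iy)\alpha$. Then $|\alpha\wedge\beta|=|y||\alpha|^2$, and
\begin{equation}\label{volume}
\Vol(F)=\iint_{\substack{|x|\leq1/2\\x^2+y^2\geq1}}
\int_{|\alpha|^2\leq1/|y|}|\alpha|^2\,d\alpha\,dx\,dy
=\frac\pi2\iint_{\substack{|x|\leq1/2\\x^2+y^2\geq1}}\frac{dx\,dy}{y^2}
=\frac{\pi^2}3.
\end{equation}

\begin{proposition}\label{orders}
Let $U\subset\Z^4$ be a $\GL_2(\Z)$-invariant union of residue classes to a
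fixed modulus, with density $\rho$. The number of orders with
$|\Disc(R)|\leq X$ whose forms lie in $U$ is
\[
\frac{\pi^2\rho}{12w}\,X+o(X).
\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$, and let $F_\epsilon$ be the part of $F$ where
$|\alpha|\geq\epsilon$. It is a compact, $\Aut(A)$-invariant set of bases.
Put $\Omega=\Phi(F_\epsilon)$. Let $\Omega'$ be the image of the part of
$F_\epsilon$ where one of the defining inequalities is an equality. By
Lemma~\ref{jacobian}, $\Omega$ has volume $\Vol(F_\epsilon)/w$, and $\Omega'$
is a compact null set containing the boundary of $\Omega$. Taking Riemann
sums, we get
\[
\#(U\cap X^{1/4}\Omega)=\frac{\rho\,\Vol(F_\epsilon)}w\,X+o(X),\qquad
\#(\Z^4\cap X^{1/4}\Omega')=o(X).
\]
For each $p$, a proportion $(p-1)(p^3-p)/(3p^4)\geq1/8$ of the cubic forms
over $\F_p$ are irreducible. So for every $k$, the reducible integral forms
lie in a union of residue classes of density at most $(7/8)^k$. By the same
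Riemann sums, only $o(X)$ of them lie in $X^{1/4}\Omega$.

Consider the orders to be counted for which $R/\Z$ has no nonzero vector
shorter than $\epsilon X^{1/4}$. The forms of their reduced bases are exactly
the irreducible points of $U\cap X^{1/4}\Omega$. An order with a strictly
reduced basis gives exactly four points, which are distinct by \eqref{scale}
because $ad\neq0$. Any other order gives at least one point, and all its
points lie in $X^{1/4}\Omega'$. So the orders under consideration number
\[
\frac{\rho\,\Vol(F_\epsilon)}{4w}\,X+o(X).
\]
By Proposition~\ref{upper}, we have omitted only $O(\epsilon^2X)$ orders. Let
$\epsilon\to0$ and use \eqref{volume}.
\end{proof}

\subsection{The sieve to maximal orders}

\begin{proof}[Proof of Theorem \ref{thDH}]
Counting cubic fields is the same as counting maximal orders. Fix $z\geq2$,
and apply Proposition~\ref{orders} to the complement of
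$\bigcup_{p\leq z}W_p$. By Lemma~\ref{maximal}, this counts all the maximal
orders, together with some orders whose forms lie in $W_p$ for a prime $p>z$.
By Corollary~\ref{tail}, the latter number $O(X/z)$. Therefore
\[
\frac{N_3^\pm(X)}X=\frac{\pi^2}{12w}\prod_{p\leq z}(1-p^{-2})(1-p^{-3})
+O(1/z)+o(1).
\]
Let $X\to\infty$ and then $z\to\infty$. The limit is
\[
\frac{\pi^2}{12w\,\zeta(2)\zeta(3)}=\frac1{2w\,\zeta(3)},
\]
with $w=6$ for positive discriminants and $w=2$ for negative ones.
\end{proof}

\subsection{Remarks}

\begin{enumerate}
\item An order with a strictly reduced basis has no nontrivial automorphism,
because its four reduced bases have different forms. The proof of
Proposition~\ref{orders} thus shows that there are $o(X)$ cyclic cubic fields
of discriminant at most $X$. So Theorem~\ref{thDH} also holds when only
$S_3$-fields are counted.

\item The route to Theorem~\ref{thDH} in \cite{ST} passes through an
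intermediate comparison of the two sides of \eqref{H} at $Y=X^{1/4+\kappa}$,
with error $o(X)$ \cite[Theorem 3.2]{ST}. Our proof bypasses that estimate,
and we do not reprove it.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{B4} M. Bhargava, The density of discriminants of quartic rings and
fields, \emph{Ann. of Math.} 162 (2005), 1031--1063.

\bibitem{Bmass} M. Bhargava, Mass formulae for extensions of local fields,
and conjectures on the density of number field discriminants, \emph{Int.
Math. Res. Not.} (2007), rnm052.

\bibitem{B5} M. Bhargava, The density of discriminants of quintic rings and
fields, \emph{Ann. of Math.} 172 (2010), 1559--1591.

\bibitem{BH} M. Bhargava and P. Harron, The equidistribution of lattice
shapes of rings of integers in cubic, quartic, and quintic number fields,
\emph{Compos. Math.} 152 (2016), 1111--1120.

\bibitem{BST} M. Bhargava, A. Shankar, and J. Tsimerman, On the
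Davenport--Heilbronn theorems and second order terms, \emph{Invent. Math.}
193 (2013), 439--499.

\bibitem{DW} B. Datskovsky and D. J. Wright, Density of discriminants of
cubic extensions, \emph{J. Reine Angew. Math.} 386 (1988), 116--138.

\bibitem{Dav} H. Davenport, On the class-number of binary cubic forms I, II,
\emph{J. London Math. Soc.} 26 (1951), 183--198.

\bibitem{DH} H. Davenport and H. Heilbronn, On the density of discriminants
of cubic fields II, \emph{Proc. Roy. Soc. London Ser. A} 322 (1971),
405--420.

\bibitem{DF} B. N. Delone and D. K. Faddeev, \emph{The theory of
irrationalities of the third degree}, Transl. Math. Monographs 10, Amer.
Math. Soc., 1964.

\bibitem{GGS} W. T. Gan, B. Gross, and G. Savin, Fourier coefficients of
modular forms on $G_2$, \emph{Duke Math. J.} 115 (2002), 105--169.

\bibitem{Serre} J.-P. Serre, Une ``formule de masse'' pour les extensions
totalement ramifi\'ees de degr\'e donn\'e d'un corps local, \emph{C. R. Acad.
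Sci. Paris S\'er. A} 286 (1978), 1031--1036.

\bibitem{ST} A. Shankar and J. Tsimerman, Heuristics for the asymptotics of
the number of $S_n$-number fields, arXiv:2006.09620.

\bibitem{Vem} S. Vemulapalli, The distribution of lattices arising from
orders in low degree number fields, arXiv:2404.18985.
\end{thebibliography}
\end{document}
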